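\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\newword}[1]{\textbf{#1}}

\title[Supports of Grothendieck polynomials]{Supports of Grothendieck polynomials as explicit linear polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the inequalities that cut out the support of an arbitrary Grothendieck polynomial. Their right-hand sides are ranks of submatrices of one explicit matrix, which extends the matrix of Schubert matroids attached to the Rothe diagram. As a consequence, the vanishing of a coefficient of a Grothendieck polynomial can be decided in randomized polynomial time. Both results extend to double Grothendieck polynomials.
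\end{abstract}

\maketitle

\section{Introduction}

Grothendieck polynomials were defined by Lascoux and Sch\"utzenberger \cite{LS} as representatives for the structure sheaves of Schubert varieties in the $K$-theory of the flag variety. The lowest degree part of the Grothendieck polynomial $\G_w$ is the Schubert polynomial $\mathfrak S_w$, whose monomials are well understood. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} proved that their exponents are the lattice points of the Schubitope, a polytope with explicit inequalities proposed by Monical, Tokcan and Yong \cite{MTY}. From this, Adve, Robichaux and Yong \cite{ARY} obtained a polynomial time test for the vanishing of a coefficient of $\mathfrak S_w$.

The corresponding questions for $\G_w$ have been studied since \cite{MTY}; see \cite{MSS} for a collection of conjectures. Descriptions of the support, or of its top degree part, are known for Grassmannian \cite{EY}, vexillary \cite{HMSS} and fireworks \cite{CS} permutations, and for some further families \cite{Haf}. Examples in \cite{HMSS} show that the top degree part need not be supported on a Schubitope. For general $w$, Pechenik, Speyer and Weigandt \cite{PSW} found the degree of $\G_w$ and one leading monomial. Recently Nguyen-Dang and Wang \cite{NW}, and Cid-Ruiz \cite{CR} for double polynomials, proved that the support is always the set of lattice points of a generalized polymatroid. To our knowledge, it has remained open to say which generalized polymatroid occurs, and no efficient vanishing test has been available.

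Our main result identifies it. We write down $\binom n2$ linear forms in the entries of an $n\times n$ matrix, one for each pair $a<b$. Let $\rho_w(I)$ be their rank on the matrices supported in the rows $I$, and let $\theta_w(I)$ be the rank of the forms indexed by inversions of $w$. Then $x^\alpha$ occurs in $\G_w$ if and only if
\[
\ell(w)-\theta_w([n]\setminus I)\ \le\ \sum_{i\in I}\alpha_i\ \le\ \rho_w(I)\qquad\text{for all }I\subseteq[n].
\]
It follows that the vanishing of a coefficient can be decided in randomized polynomial time, with one-sided error. We do not know a deterministic polynomial time algorithm, nor a counting formula for $\rho_w(I)$ that is valid for all $I$.

Our description parallels that of \cite{FMS}. There each monomial of $\mathfrak S_w$ is witnessed by a nonzero product of minors of a generic triangular matrix, and matroid theory turns the witnesses into inequalities. These products are the maximal minors of the matrix of our inversion forms. The forms indexed by non-inversions couple the columns of the Rothe diagram, and they account for all the higher degree terms. To prove this, we express $\G_w$ by Chern numbers on a Bott--Samelson variety and compute a tangent space. Intersection numbers are also the basis of \cite{NW}, and the passage from intersection numbers to polymatroids is in the spirit of \cite{CCLMZ,CCMM}. The use of tangent spaces in randomized vanishing tests follows the work of Purbhoo \cite{Pur} and of Pak and Robichaux \cite{PR} on Schubert structure constants.

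Section~\ref{sec:bg} fixes notation, and Section~\ref{sec:chern} proves the Chern number formula. Section~\ref{sec:newton} contains the main theorem and its corollaries. Only the last two of these results, on double polynomials, rely on \cite{CR}.

\section{Background}\label{sec:bg}

We recall what we need about Grothendieck polynomials, diagrams, polymatroids, matrix Schubert varieties and Chern classes. Throughout, $w\in S_n$ and $N=\binom n2$. For a vector $\alpha$ and a set of indices $I$, put $\alpha(I)=\sum_{i\in I}\alpha_i$, and let $|\alpha|$ be the sum of all entries.

\subsection{Grothendieck polynomials}
Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$. The \newword{Grothendieck polynomials} are determined by $\G_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\[
\G_{ws_i}=\partial_i\big((1-x_{i+1})\G_w\big)\qquad\text{when }w(i)>w(i+1).
\]
We will use the homogenization $\widetilde\G_w(x;z)=(-1)^{\ell(w)}z^N\G_w(-x/z)$. It satisfies
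\begin{equation}\label{eq:rec}
\widetilde\G_{w_0}=\G_{w_0},\qquad \widetilde\G_{ws_i}=\partial_i\big((z+x_{i+1})\widetilde\G_w\big)\quad\text{when }w(i)>w(i+1).
\end{equation}

A \newword{pipe dream} for $w$ is a set $P\subseteq\{(i,j):i+j\le n\}$ whose reflections $s_{i+j-1}$, read from right to left in rows from top to bottom, have Demazure product $w$. It is \newword{reduced} if $|P|=\ell(w)$, and every pipe dream for $w$ contains a reduced one. The \newword{double Grothendieck polynomial} is \cite{FK,KM2}
\begin{equation}\label{eq:pipe}
\G_w(x;y)=\sum_P(-1)^{|P|-\ell(w)}\prod_{(i,j)\in P}(x_i+y_j-x_iy_j).
\end{equation}
The sign of a term depends only on its degree, so nothing cancels. We have $\G_w(x;0)=\G_w(x)$ and $\G_w(0;y)=\G_{w^{-1}}(y)$.

\subsection{Diagrams and Schubert matroids}
A pair $a<b$ is an \newword{inversion} of $w$ if $w(a)>w(b)$, and a \newword{non-inversion} otherwise. The \newword{Rothe diagram} $D(w)$ consists of the boxes $(a,w(b))$ for the inversions $(a,b)$. Let $D_j$ be the set of rows of its boxes in column $j$.

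Let $A$ be a lower triangular $n\times n$ matrix with indeterminate entries. The submatrix $A_{D_j,[n]}$ represents the \newword{Schubert matroid} of $D_j$. Put
\[
\theta_w(I)=\sum_{j=1}^n\operatorname{rank}A_{D_j,I}.
\]
By \cite{FMS}, this is the function that defines the Schubitope of $D(w)$. It can be evaluated by matching parentheses in each column.

\subsection{Newton polytopes and polymatroids}
The \newword{support} of a polynomial is the set of exponent vectors of its monomials, and the \newword{Newton polytope} is the convex hull of the support.

Let $W_0,\dots,W_n$ be subspaces that together span $\C^N$, and set $r(J)=\dim\sum_{i\in J}W_i$. The function $r$ is submodular, and it defines a \newword{linear polymatroid} with base polytope
\[
\{\gamma\in\mathbb R^{n+1}:\ |\gamma|=N,\ \ \gamma(J)\le r(J)\text{ for all }J\subseteq\{0,\dots,n\}\}.
\]
We use two classical facts; see \cite{Sch}. By Edmonds' theorem, this polytope has integral vertices, and each of its inequalities is attained. By Rado's theorem, a nonnegative integer vector $\gamma$ lies in it if and only if $\C^N$ has a basis consisting of $\gamma_i$ vectors from $W_i$ for each $i$.

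\subsection{Matrix Schubert varieties}
Identify $w$ with the matrix having ones in the positions $(a,w(a))$. Let $B_-$ and $B$ be the groups of invertible lower and upper triangular matrices. The orbit $B_-wB$ consists of the invertible matrices whose northwest $r\times j$ corner has rank $\#\{a\le r:w(a)\le j\}$ for all $r,j$. Its closure is the \newword{matrix Schubert variety}. The tangent space of the orbit at $w$ consists of the matrices that vanish on $D(w)$.

We regard $\C^n$ as the space of row vectors, and put $E_j=\operatorname{span}(e_j,\dots,e_n)$, with $E_{n+1}=0$. These subspaces are stable under right multiplication by $B$.

\subsection{Chern polynomials}
For a vector bundle $\mathcal E$ of rank $q$, write
\[
c(\mathcal E;x)=\sum_kc_k(\mathcal E)\,x^{q-k}.
\]
This is multiplicative in exact sequences. Suppose that $\V$ is a subbundle of rank $m$ in a trivial bundle $U$, and let $h$ be the hyperplane class on the bundle of lines $\PP(\V\oplus\mathcal O)$. Then $h^{m+k}$ pushes forward to $c_k(U/\V)$ on the base \cite[Chapter 3]{Ful}.

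\section{Grothendieck Polynomials as Chern Numbers}\label{sec:chern}

The following variety is a standard form of the Bott--Samelson resolution of a Schubert variety; compare \cite{Cib}.

\begin{definition}
Let $Y_w$ be the variety of arrays $(S_{r,j})$ of subspaces of $\C^n$, indexed by $0\le r\le n$ and $1\le j\le n+1$, such that
\[
S_{0,j}=E_j,\qquad S_{r-1,j}\subseteq S_{r,j}\supseteq S_{r,j+1},\qquad \dim S_{r,j}=n+1-j+\#\{a\le r:w(a)<j\}.
\]
Put $F_r=S_{r,n+1}$ and $T_r=S_{r,w(r)}$.
\end{definition}

Thus $F_\bullet$ is a complete flag. Comparing dimensions gives
\begin{equation}\label{eq:forced}
\begin{aligned}
S_{r,j}&=S_{r-1,j}&&\text{if }j\le w(r),\\
S_{r,j+1}&=S_{r,j}&&\text{if }j\in\{w(1),\dots,w(r)\}.
\end{aligned}
\end{equation}
Choose the subspaces row by row, with $j$ increasing in each row. The space $S_{r,j+1}$ is forced unless $j>w(r)$ and $w^{-1}(j)>r$. In that case it is given by an arbitrary line in the plane $S_{r,j}/S_{r-1,j+1}$. Hence $Y_w$ is a tower of $\PP^1$-bundles, and it is smooth and irreducible of dimension $N-\ell(w)$.

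The arrays with $S_{r,j}=F_r+E_j$ for all $r,j$ form a dense open subset $Y_w^\circ$. It is identified with the Schubert cell of flags spanned by the initial rows of matrices in $B_-wB$.

\begin{theorem}\label{thm:chern}
Let $R_r$ be the vector bundle $(T_r/E_{w(r)})^*$ on $Y_w$. Then
\[
\widetilde\G_w(x;z)=\int_{Y_w}\ \prod_{r=1}^n c(\C^n/F_r;x_r)\,c(R_r;z).
\]
\end{theorem}

\begin{proof}
Call the integral $\Gamma_w$. We check that it satisfies \eqref{eq:rec}. The variety $Y_{w_0}$ is a point at which every $R_r$ is zero, so $\Gamma_{w_0}=\prod_r x_r^{n-r}$.

Now suppose that $w(i)>w(i+1)$, and let $w'=ws_i$. On $Y_w$ define
\[
\Theta=c(\C^n/F_{i+1};x_i)\prod_{r\ne i}c(\C^n/F_r;x_r)\prod_{r=1}^n c(R_r;z).
\]
This expression is symmetric in $x_i$ and $x_{i+1}$. It does not involve row $i$ of the array, because $T_i=S_{i-1,w(i)}$ by \eqref{eq:forced}. For $j\ge w(i)$, let $\Lambda_j$ be the line bundle $S_{i+1,j}/S_{i,j}$. Since $\Lambda_{n+1}=F_{i+1}/F_i$, we have
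\[
\Gamma_w=\int_{Y_w}\Theta\cdot\big(x_i+c_1(\Lambda_{n+1})\big).
\]
For a constant $b$ we have $\partial_i\big((z+x_{i+1})(x_i+b)\big)=z-b$. Therefore
\begin{equation}\label{eq:first}
\partial_i\big((z+x_{i+1})\Gamma_w\big)=\int_{Y_w}\Theta\cdot\big(z-c_1(\Lambda_{n+1})\big).
\end{equation}

Next we compute $\Gamma_{w'}$. Let $Z\to Y_w$ be the $\PP^1$-bundle of $i$-dimensional spaces $F_i'$ between $F_{i-1}$ and $F_{i+1}$. Over $Y_w^\circ$, replacing $F_i$ by any $F'_i\ne F_i$ gives a flag in the cell of $w'$. Every flag in that cell arises exactly once, with $F_i=F_{i+1}\cap(F_{i-1}+E_{w(i)})$. So $Z$ is birational to $Y_{w'}$. On the common open set, the two arrays agree outside row $i$. By \eqref{eq:forced}, the spaces $T'_r$ attached to $w'$ are therefore
\[
T'_i=T_{i+1},\qquad T'_{i+1}=S_{i+1,w(i)},\qquad T'_r=T_r\quad(r\neq i,i+1).
\]
These are subbundles of $\C^n$ on all of $Z$. The projection formula, applied to the closure of the graph of the birational map, lets us compute $\Gamma_{w'}$ on $Z$. As $T'_{i+1}/T_i=\Lambda_{w(i)}$, and $F_{i+1}/F'_i$ has degree one on the fibers of $Z\to Y_w$, we get
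\begin{equation}\label{eq:second}
\begin{aligned}
\Gamma_{w'}&=\int_Z\Theta\cdot\big(x_i+c_1(F_{i+1}/F_i')\big)\big(z-c_1(\Lambda_{w(i)})\big)\\
&=\int_{Y_w}\Theta\cdot\big(z-c_1(\Lambda_{w(i)})\big).
\end{aligned}
\end{equation}

By \eqref{eq:first} and \eqref{eq:second}, it remains to prove that
\begin{equation}\label{eq:zero}
\int_{Y_w}\Theta\cdot\big(c_1(\Lambda_j)-c_1(\Lambda_{j+1})\big)=0\qquad\text{for }w(i)\le j\le n.
\end{equation}
Consider the natural map $\Lambda_{j+1}\to\Lambda_j$. If $j\in\{w(1),\dots,w(i)\}$, it is an isomorphism by \eqref{eq:forced}, and \eqref{eq:zero} holds. Otherwise $j>w(i)$, and the map vanishes exactly on
\[
\Delta=\{S_{i+1,j+1}=S_{i,j}\}.
\]
This is the preimage of a section of one of the $\PP^1$-bundles in the tower, so it is an irreducible divisor. The left side of \eqref{eq:zero} is then a multiple of $\int_\Delta\Theta$.

Let $p$ be the map that forgets row $i$ of an array. Since $\Theta$ is pulled back along $p$, it suffices to show that every nonempty fiber of $p|_\Delta$ has positive dimension. Fix a point of $\Delta$, and for $k\ge j$ let $H_k$ be the plane $S_{i+1,k}/S_{i-1,k}$. The spaces $S_{i,k}$ with $k\ge j$ amount to lines $l_k\subseteq H_k$ such that the natural map $H_{k+1}\to H_k$ carries $l_{k+1}$ into $l_k$. At a point of $\Delta$, all of $H_{j+1}$ is carried into $l_j$. We may therefore keep $S_{i,k}$ for $k\le j$, replace $l_{j+1}$ by an arbitrary line, and then choose $l_{j+2},\dots,l_{n+1}$ successively. This is possible because the preimage of a line under a linear map of planes contains a line. The new array lies in $\Delta$ and in the same fiber of $p$. Hence the fiber has dimension at least one, and \eqref{eq:zero} follows.
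\end{proof}

\section{Newton Polytopes of Grothendieck Polynomials}\label{sec:newton}

\begin{definition}\label{def:forms}
Let $A$ be a lower triangular matrix of indeterminates, and take one more indeterminate $t_{bc}$ for each inversion $(b,c)$ of $w$. For an $n\times n$ matrix $\xi$ and a pair $a<b$, set
\[
L_{ab}(\xi)=
\begin{cases}
(A\xi)_{a,w(b)}&\text{if }w(a)>w(b),\\[4pt]
\displaystyle\sum_{c>b,\ w(c)<w(b)}t_{bc}\,(A\xi)_{a,w(c)}&\text{if }w(a)<w(b).
\end{cases}
\]
For $I\subseteq[n]$, let $\rho_w(I)$ be the rank of these $N$ linear forms on the space of matrices $\xi$ that vanish outside the rows $I$.

For $\alpha\in\Z_{\ge0}^n$, take $\alpha_i$ matrices supported in row $i$ for each $i$, with new indeterminates as entries. Let $M_w(\alpha)$ be the $N\times|\alpha|$ matrix of values of the forms $L_{ab}$ on these matrices.
\end{definition}

All ranks are taken over the field of rational functions in the indeterminates. The inversion forms split according to the columns of $\xi$, with one block $A_{D_j,[n]}$ for column $j$. Their rank on the rows $I$ is therefore $\theta_w(I)$.

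\begin{theorem}\label{thm:main}
For $w\in S_n$ and $\alpha\in\Z^n_{\ge0}$, the following are equivalent.
\begin{enumerate}
\item[(a)] The monomial $x^\alpha$ occurs in $\G_w$.
\item[(b)] For every $I\subseteq[n]$,
\[
\ell(w)-\theta_w([n]\setminus I)\le\alpha(I)\le\rho_w(I).
\]
\item[(c)] The columns of $M_w(\alpha)$ are linearly independent, and so are its rows indexed by inversions.
\end{enumerate}
The inequalities in \textup{(b)} define the Newton polytope of $\G_w$, and each of them is attained.
\end{theorem}

\begin{proof}
All three statements fail if $|\alpha|>N$ or if some $\alpha_i>n$; for (a) this follows from Theorem~\ref{thm:chern}. Assume neither happens, and put $\alpha_0=N-|\alpha|$. We first turn the coefficient of $x^\alpha z^{\alpha_0}$ in $\widetilde\G_w$ into a count of points.

Define vector spaces $U_i$, and subbundles $\V_i\subseteq U_i$ on $Y_w$, by
\[
U_0=\bigoplus_{r=1}^n(\C^n/E_{w(r)})^*,\qquad \V_0=\bigoplus_{r=1}^n(\C^n/T_r)^*,
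\]
and by $U_i=\C^n$ and $\V_i=F_i$ for $i\in[n]$. Then $U_0/\V_0=\bigoplus_rR_r$. The space $U=\bigoplus_{i=0}^nU_i$ has dimension $n^2+N$. We write its points as $(X,v)$, where $X$ is a matrix with rows $X_i\in U_i$ and $v=(v_1,\dots,v_n)\in U_0$.

Let $\overline\V$ be the fiber product over $Y_w$ of the bundles $\PP(\V_i\oplus\mathcal O)$ for $0\le i\le n$. The rank of $\V_0$ is $\ell(w)$, so $\overline\V$ is smooth and irreducible of dimension $n^2$. It maps to $\prod_i\PP(U_i\oplus\C)$. Consider its dense open subset of points that lie over $Y_w^\circ$, are finite in every factor, and have $X$ invertible. At such a point $X$ determines the array. So this subset maps isomorphically onto
\[
V=\{(X,v)\in U:\ X\in B_-wB,\ \ v_r(X_i)=0\text{ for }i\le r\},
\]
which is a smooth variety of codimension $N$ in $U$.

Let $h_i$ be the hyperplane class of the $i$th factor. By the pushforward formula and Theorem~\ref{thm:chern}, the coefficient of $x^\alpha z^{\alpha_0}$ in $\widetilde\G_w$ equals
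\[
\int_{\overline\V}\ \prod_{i=0}^nh_i^{\dim U_i-\alpha_i}.
\]
By Kleiman's theorem \cite{Kle}, this is the number of points in which $V$ meets a general product of affine subspaces of dimensions $\alpha_0,\dots,\alpha_n$, and that intersection is transverse. Conversely, a transverse point of intersection with any such product survives a small perturbation. Hence (a) is equivalent to the following statement.
\begin{itemize}
\item[$(*)$] There are a point $q\in V$ and linear subspaces $K_i\subseteq U_i$ of dimensions $\alpha_i$ such that $U=T_qV\oplus K_0\oplus\dots\oplus K_n$.
\end{itemize}

We now find the tangent space. The group $B$ acts on $U$, by right multiplication on $X$ and dually on $v$, and it preserves $V$ and each $U_i$. So in $(*)$ we may assume that $q=(X,v)$ with $X=A^{-1}w$ for some $A\in B_-$. The first $b$ rows of $X$ then span the same space as $e_{w(1)},\dots,e_{w(b)}$. Thus the possible $v$ are given by
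\[
v_b=\sum_{c>b,\ w(c)<w(b)}t_{bc}\,e^*_{w(c)},\qquad t_{bc}\in\C .
\]
Let $(\xi,u)\in T_qV$. Since $A\xi$ is tangent to $B_-wB$ at $w$, it vanishes on $D(w)$. That is,
\begin{equation}\label{eq:inv}
L_{ab}(\xi)=0\qquad\text{for each inversion }(a,b).
\end{equation}
With $A$ held fixed, the functional $v'_b$ vanishes on row $a$ of $AX'$ for all $(X',v')\in V$ and $a<b$. Differentiating this at $q$ gives
\begin{equation}\label{eq:noninv}
L_{ab}(\xi)+u_b(e_{w(a)})=0\qquad\text{for each non-inversion }(a,b).
\end{equation}
The $u_b(e_{w(a)})$ that appear here are distinct coordinates on $U_0$, and the forms in \eqref{eq:inv} are independent. So the left sides of \eqref{eq:inv} and \eqref{eq:noninv} define a surjection $U\to\C^N$. By dimension, its kernel is $T_qV$.

Let $W_i\subseteq\C^N$ be the image of $U_i$. Then $W_0$ is the coordinate subspace indexed by the non-inversions. Condition $(*)$ says that, for some values of $A$ and $t$, there is a basis of $\C^N$ with $\alpha_i$ vectors from $W_i$ for each $0\le i\le n$. This is an open condition, so we may take $A$ and $t$ generic. For $I\subseteq[n]$ we then have
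\[
\dim\sum_{i\in I}W_i=\rho_w(I),\qquad \dim\Big(W_0+\sum_{i\in I}W_i\Big)=N-\ell(w)+\theta_w(I).
\]
By Rado's theorem, the basis exists if and only if
\[
\alpha(I)\le\rho_w(I)\quad\text{and}\quad\alpha_0+\alpha(I)\le N-\ell(w)+\theta_w(I)\qquad\text{for all }I.
\]
Substituting $\alpha_0=N-|\alpha|$ and passing to complements in the second family gives (b).

The basis also exists if and only if we can choose $\alpha_i$ vectors from $W_i$, for each $i\in[n]$, that are independent and that span $\C^N$ together with $W_0$. If some choice works, then a generic choice does. This is (c).

Finally, the polytope defined by (b) is the image of the base polytope of $W_0,\dots,W_n$ under deletion of the coordinate $\alpha_0$. The last assertion therefore follows from Edmonds' theorem.
\end{proof}

In particular, the degree of $\G_w$ in the variables $x_i$ with $i\in I$ is $\rho_w(I)$. The proof also recovers the theorem of \cite{NW,CR} that the support of $\G_w$ is the set of lattice points of a generalized polymatroid.

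\begin{example}
Let $w=1423$, and write $\eta=A\xi$. The nonzero forms are
\[
L_{23}=\eta_{22},\qquad L_{24}=\eta_{23},\qquad L_{12}=t_{23}\eta_{12}+t_{24}\eta_{13}.
\]
Thus $\rho_w(\{1\})=\rho_w(\{2\})=2$ and $\rho_w(\{1,2\})=3$, while rows $3$ and $4$ contribute nothing. The support is given by $\alpha_3=\alpha_4=0$, $\alpha_1,\alpha_2\le2$ and $2\le\alpha_1+\alpha_2\le3$. Indeed,
\[
\G_{1423}=x_1^2+x_1x_2+x_2^2-x_1^2x_2-x_1x_2^2.
\]
\end{example}

\begin{example}
Let $I=\{k,\dots,n\}$. The rows $\eta_a$ of $\eta=A\xi$ vanish for $a<k$ and are free for $a\ge k$, so the rank is a sum over $a\ge k$. Let $Q_a=\{b>a:w(b)>w(a)\}$. Row $a$ contributes $n-a-|Q_a|$ from its inversions, plus the rank of the matrix $(t_{bc})_{b,c\in Q_a}$, in which $t_{bc}=0$ unless $(b,c)$ is an inversion.

By the theorems of K\H{o}nig and Dilworth, this rank is $|Q_a|$ minus the length of a longest increasing subsequence of $w|_{Q_a}$. Let $m_a$ be the length of a longest increasing subsequence of $w$ that starts in position $a$. We obtain
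\[
\rho_w(\{k,\dots,n\})=\sum_{a=k}^n(n+1-a-m_a).
\]
This recovers the degree and the leading monomial found in \cite{PSW}.
\end{example}

\begin{corollary}\label{cor:rp}
Given $w\in S_n$ in one-line notation and $\alpha\in\Z^n_{\geq0}$, the problem of deciding whether $x^\alpha$ occurs in $\G_w$ is in $\mathsf{RP}$.
\end{corollary}

\begin{proof}
Reject if $|\alpha|>N$. Otherwise replace each indeterminate in $M_w(\alpha)$ by an independent uniformly random element of $\{1,\dots,6n^2\}$, and test condition (c) by Gaussian elimination. This takes polynomial time.

Specialization cannot raise a rank, so the test never accepts a monomial that does not occur. If $x^\alpha$ does occur, then (c) is witnessed by two nonzero minors. The entries of $M_w(\alpha)$ have degree at most $3$, so the product of these minors has degree at most $6N<3n^2$. By the Schwartz--Zippel lemma \cite{Schw}, the test accepts with probability at least $1/2$.
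\end{proof}

We finish with double Grothendieck polynomials, for which we use the following theorem.

\begin{theorem}[\cite{CR}]\label{thm:cr}
The support of $\G_w(x;y)$ is $M^\natural$-convex.
\end{theorem}

For a subset $K$ of the $2n$ variables, let $g(K)$ and $f(K)$ be the least and the greatest degree in the variables $K$ of a monomial of $\G_w(x;y)$. Theorem~\ref{thm:cr} implies that $f$ is submodular, and that the support consists of the integer vectors $\gamma$ with $g(K)\le\gamma(K)\le f(K)$ for all $K$; see \cite{Mur}. We determine $f$ and $g$. The function $g$ depends only on the double Schubert polynomial, whose support was studied in \cite{CCMM}.

Let $A'$ be an upper triangular matrix of new indeterminates. For $I,J\subseteq[n]$, let $\sigma_w(I,J)$ be the rank of the $\ell(w)$ forms $(A\xi A')_{aj}$, for $(a,j)\in D(w)$, on the matrices $\xi$ supported in the union of the rows $I$ and the columns $J$.

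\begin{theorem}\label{thm:double}
The monomial $x^\alpha y^\beta$ occurs in $\G_w(x;y)$ if and only if
\[
\ell(w)-\sigma_w([n]\setminus I,[n]\setminus J)\ \le\ \alpha(I)+\beta(J)\ \le\ \rho_w(I)+\rho_{w^{-1}}(J)
\]
for all $I,J\subseteq[n]$.
\end{theorem}

\begin{proof}
Write $f(I,J)$ and $g(I,J)$ for the values of $f$ and $g$ on the set of variables $x_i$ and $y_j$ with $i\in I$ and $j\in J$. By \eqref{eq:pipe}, $f(I,J)$ is the maximum, over pipe dreams, of the number of boxes in the rows $I$ plus the number of boxes in the columns $J$. Theorem~\ref{thm:main} then gives $f(I,\emptyset)=\rho_w(I)$ and $f(\emptyset,J)=\rho_{w^{-1}}(J)$. A largest pipe dream shows that
\[
f([n],[n])=f([n],\emptyset)+f(\emptyset,[n]).
\]
Submodularity gives
\begin{align*}
f(I,J)+f([n],\emptyset)&\ge f([n],J)+f(I,\emptyset),\\
f([n],J)+f(\emptyset,[n])&\ge f([n],[n])+f(\emptyset,J).
\end{align*}
Adding these yields $f(I,J)\ge f(I,\emptyset)+f(\emptyset,J)$. The reverse inequality is clear, so $f$ is as claimed.

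By \eqref{eq:pipe} again, $g(I,J)$ is the minimum of $|P\cap(I\times J)|$ over reduced pipe dreams $P$. It is therefore the least degree, in the chosen variables, of a monomial of
\[
\sum_{P\text{ reduced}}\ \prod_{(i,j)\in P}(x_i+y_j).
\]
This polynomial is the multidegree of the matrix Schubert variety of $w$ when $\xi_{ij}$ has weight $x_i+y_j$ \cite{KM}. Let $\mathfrak p$ be the prime ideal of that variety, and choose a term order that eliminates the variables outside $I\times J$. The simplicial complex defined by the radical of the initial ideal is pure \cite{KS}. The multidegree is a positive combination, over the facets of this complex, of the products of the weights of the variables not in the facet.

Hence $g(I,J)$ is $|I\times J|$ minus the size of a largest face contained in $I\times J$. By the choice of term order, this is the codimension of the elimination ideal $\mathfrak p\cap\C[\xi_{ij}:(i,j)\in I\times J]$. So $g(I,J)$ is the codimension of the projection of $B_-wB$ to $\C^{I\times J}$.

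By generic smoothness, this codimension can be computed on the tangent space at a general point $A^{-1}w(A')^{-1}$. That space is cut out by the independent forms $(A\xi A')_{aj}$ with $(a,j)\in D(w)$. The codimension of its projection is the dimension of the space of combinations of these forms that involve only variables in $I\times J$. This dimension is $\ell(w)-\sigma_w([n]\setminus I,[n]\setminus J)$.
\end{proof}

\begin{corollary}
The problem of deciding whether $x^\alpha y^\beta$ occurs in $\G_w(x;y)$ is in $\mathsf{RP}$.
\end{corollary}

\begin{proof}
Give the indeterminates independent uniformly random values in $\{1,\dots,4^{n+1}n^2\}$. These values have $O(n)$ bits. At most $2\cdot4^n$ ranks appear in Theorem~\ref{thm:double}, and each is witnessed by a minor of degree less than $n^2$. So with probability at least $1/2$, all the ranks are unchanged. In every case they can only drop, and this can only tighten the inequalities.

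After specialization, the ranks are still dimensions of sums of subspaces indexed by the elements of $I$ and $J$. The slack in each of the two families of inequalities is thus a submodular function of $(I,J)$, and it can be evaluated in polynomial time. We minimize both functions in polynomial time \cite{GLS}, and accept if both minima are nonnegative.
\end{proof}

\end{document}
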